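\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage[colorlinks,linktocpage]{hyperref}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rp}[2]{(#1\,|\,#2)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Para-linear functionals as adjoints of scalar multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huo and Ren proved that an octonionic Hilbert space is conjugate isomorphic to the space of its continuous para-linear functionals. We give a short proof of their theorem, including the module structure, the norm and the inner product of the dual. It rests on the observation that the functional $\ip{\cdot}{y}$ is the real adjoint of the map
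$$q\longmapsto qy.$$
On passing to adjoints, the formula for the scalar multiplication of the dual becomes the axiom of a left module,
$$(qp)y+(pq)y-p(qy)=q(py).$$
The proof needs no multiplication table, no calculus of second associators and no Moufang identity, and it is the same for all four normed division algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How much nonassociative algebra is needed to identify an octonionic Hilbert space with its dual? We show in this note that, once functionals are replaced by their real adjoints, the axiom defining a module does almost all the work.

Hilbert spaces over the octonions $\Oc$ go back to Goldstine and Horwitz \cite{GH}. The functionals $\ip{\cdot}{y}$ on such a space need not be $\Oc$-linear. Huo and Ren \cite{HR} isolated the property that they do have, named it para-linearity, and proved a Riesz representation theorem for it. The notion has since been used in the structure theory of these spaces \cite{HRstructure}, in category theory \cite{HRcat} and in spectral theory \cite{HRS,HRSX}.

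We recall the setting of \cite{HR}. Let $\K$ be one of the normed division algebras $\R,\mathbb C,\mathbb H,\Oc$, and let $M$ be a left $\K$-module (see Section~\ref{sec:prelim}). The \textbf{second associator} of a real linear map $f:M\to\K$ is
$$[p,x,f]:=f(px)-pf(x)\qquad(p\in\K,\ x\in M),$$
and $f$ is \textbf{para-linear} if this always has real part zero. Scalars act on such maps from the right by
\begin{equation}\label{eq:odot}
(f\odot p)(x):=f(x)p-[p,x,f].
\end{equation}

\begin{mydef}[\cite{HR}]\label{def:hilbert}
A \textbf{$\K$-inner product} on a left $\K$-module $H$ is a real bilinear map $\ip{\cdot}{\cdot}:H\times H\to\K$ such that, for all $x,y\in H$,
\begin{enumerate}
\item the functional $y':=\ip{\cdot}{y}$ is para-linear;
\item $\ip{y}{x}=\overline{\ip{x}{y}}$;
\item $\ip{x}{x}>0$ unless $x=0$.
\end{enumerate}
If $H$ is complete in the norm $\|x\|=\ip{x}{x}^{1/2}$, it is a \textbf{$\K$-Hilbert space}.
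\end{mydef}

Let $H^*$ be the real vector space of continuous para-linear functionals on $H$, with the operator norm. We write $(H^*)^-$ for the same space with the left multiplication $p\cdot f:=f\odot\overline p$. That $H^*$ is closed under $\odot$ is part of what has to be proved.

\begin{thm}[Riesz representation theorem, \cite{HR}]\label{thm:main}
Let $H$ be a $\K$-Hilbert space. Then $y\mapsto y'$ is a real linear bijection of $H$ onto $H^*$, and
\begin{equation}\label{eq:main}
\|y'\|=\|y\|,\qquad (py)'=y'\odot\overline p\qquad(y\in H,\ p\in\K).
\end{equation}
The dual $H^*$ is a Banach right $\K$-module under $\odot$; in particular,
$$\|f\odot p\|=\|f\|\,|p|.$$
There is exactly one $\K$-inner product on $(H^*)^-$ that induces the operator norm, and with it $y\mapsto y'$ is an isomorphism of $\K$-Hilbert spaces
$$H\cong(H^*)^-.$$
\end{thm}

The proof in \cite{HR} builds the Banach module $H^*$ before comparing it with $H$. The second associator is computed from the structure constants of $\Oc$ (Theorem 3.5 there), and a series of identities for it leads to the module structure (Proposition 3.8 and Theorem 3.10). Further identities move scalars across the inner product (Lemmas 4.4, 4.6 and 4.7). The norm of $f\odot p$, which the authors single out as the hardest point, is obtained from a generalized Moufang identity (Lemma 5.1 and Theorem 5.3). The later papers \cite{HRcat,HRS,HRSX} quote the theorem from \cite{HR}, and we know of no other proof of the full statement.

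Our proof bypasses these steps. We regard $H$ and $\K$ as real Hilbert spaces and note that the adjoint of $y'$ is the map
$$R_y:\K\to H,\qquad R_y(q)=qy.$$
This map multiplies lengths by $\|y\|$, which gives the first identity in \eqref{eq:main}. The adjoint of the second identity is the module axiom. The whole structure of $H^*$ is then inherited from $H$.

Several ingredients are taken from earlier work. As in \cite{HR}, the representing vector comes from the real Riesz theorem applied to $\re f$; recovering a functional from its real part is a classical device \cite{BS}. Lemma~\ref{lem:para} is a basis-free form of \cite[Theorem 3.4]{HR}. The relations $\re\ip{\overline px}{y}=\re\ip{x}{py}$ and $\|py\|=|p|\,\|y\|$, reproved in Lemma~\ref{lem:adjoint}, appear in \cite[Theorems 4.5 and 4.11]{HR}. Viewing a vector-valued pairing as the transpose of a multiplication is familiar from trialities \cite{Baez} and from Kaplan's algebras of Heisenberg type \cite{Kaplan}. Finally, Huo, Ren and Sabadini \cite{HRS} use the octonionic Riesz theorem to define adjoints of operators on Hilbert bimodules, and observe that these agree with the real adjoints. Here the real adjoint comes first and yields the theorem.

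The proof occupies Sections~\ref{sec:para}, \ref{sec:hilbert} and \ref{sec:proof}, and it assumes no result of \cite{HR}. In Section~\ref{sec:cor} we recover by the same method the other results announced in the introduction of that paper.

\section{Preliminaries}\label{sec:prelim}

\subsection{Normed division algebras}
The norm of $\K$ satisfies $|pq|=|p|\,|q|$ and comes from a real inner product $\rp{\cdot}{\cdot}$. We have $\re p=\rp{p}{1}$. The conjugation $\overline p=2\re p-p$ is an orthogonal involution, with $\overline{pq}=\overline q\,\overline p$ and $\overline pp=|p|^2$; see \cite[Chapter 6]{CS}. We also use the standard relations
\begin{equation}\label{eq:K}
\rp{pa}{b}=\rp{a}{\overline pb},\qquad \rp{ap}{b}=\rp{a}{b\overline p}.
\end{equation}
To get the first, polarize $|pa|^2=|p|^2|a|^2$ to $\rp{pa}{qb}+\rp{qa}{pb}=2\rp{p}{q}\rp{a}{b}$ and put $q=1$. The second is its mirror image.

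\subsection{$\K$-modules}
A \textbf{left $\K$-module} is a real vector space $M$ with a real bilinear multiplication $\K\times M\to M$ such that $1x=x$ and $p(px)=p^2x$. The algebra $\K$ itself is an example, and right modules are defined symmetrically. By polarization, the last axiom is equivalent to
\begin{equation}\label{eq:module}
p(qx)+q(px)=(pq)x+(qp)x.
\end{equation}
Since $\overline p=2\re p-p$, the axioms also give
\begin{equation}\label{eq:inverse}
\overline p(px)=(\overline pp)x=|p|^2x.
\end{equation}
A \textbf{Banach module} is a module with a complete norm in which multiplication by $p$ scales lengths by $|p|$. In any left module, $\K$ included, we write
$$L_p(x)=px=R_x(p),$$
so that $L_p:M\to M$ and $R_x:\K\to M$.

\subsection{Real adjoints}
The only analytic fact we need is the textbook consequence of the real Riesz theorem. A bounded linear operator $T:E\to F$ between real Hilbert spaces has a unique adjoint $T^\dagger:F\to E$, characterized by $\rp{Tu}{v}=\rp{u}{T^\dagger v}$. The adjoint is linear and bounded, it depends linearly on $T$, and
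$$\|T^\dagger\|=\|T\|,\qquad T^{\dagger\dagger}=T,\qquad (ST)^\dagger=T^\dagger S^\dagger.$$
Thus \eqref{eq:K} says that $L_p^\dagger=L_{\overline p}$ and $R_p^\dagger=R_{\overline p}$ on $\K$.

\section{$\K$-para-linear functions}\label{sec:para}

We first put the two basic definitions in a form suited to taking adjoints. Written out, \eqref{eq:odot} is a combination of three composite maps:
\begin{equation}\label{eq:three}
f\odot p=R_pf+L_pf-fL_p.
\end{equation}
Para-linearity, in turn, prescribes the component of $f(x)$ in every direction.

\begin{lemma}\label{lem:para}
Let $M$ be a left $\K$-module. A real linear map $f:M\to\K$ is para-linear exactly when
\begin{equation}\label{eq:para}
\rp{f(x)}{p}=\re f(\overline px)\qquad(p\in\K,\ x\in M).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $\rp{f(x)}{p}=\re(\overline pf(x))$. Hence \eqref{eq:para} states that $\re[\overline p,x,f]=0$.
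\end{proof}

\section{$\K$-Hilbert spaces}\label{sec:hilbert}

From now on $H$ is a $\K$-Hilbert space. It is a real Hilbert space, with the same norm, under $\rp{x}{y}:=\re\ip{x}{y}$.

\begin{lemma}\label{lem:adjoint}
For $x,y\in H$ and $p\in\K$,
\begin{gather}
\rp{\overline px}{y}=\rp{\ip{x}{y}}{p}=\rp{x}{py},\label{eq:key}\\
\|py\|=|p|\,\|y\|.\label{eq:norm}
\end{gather}
Consequently $L_p:H\to H$ and $R_y:\K\to H$ are bounded, and
$$L_p^\dagger=L_{\overline p},\qquad R_y^\dagger=y'.$$
\end{lemma}

\begin{proof}
The first equality in \eqref{eq:key} is \eqref{eq:para} for $y'$. For the second, conjugate both entries and apply \eqref{eq:para} to $x'$:
$$\rp{\ip{x}{y}}{p}=\rp{\ip{y}{x}}{\overline p}=\rp{py}{x}.$$
Now \eqref{eq:key} and \eqref{eq:inverse} give $\|py\|^2=\rp{\overline p(py)}{y}=|p|^2\|y\|^2$. The two adjoints are read off from \eqref{eq:key}, whose last term is both $\rp{x}{L_py}$ and $\rp{x}{R_yp}$.
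\end{proof}

\section{Riesz representation theorem}

\subsection{The isomorphism}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Norm.} By Lemma~\ref{lem:adjoint}, the para-linear functional $y'=R_y^\dagger$ is bounded, with
$$\|y'\|=\|R_y\|=\|y\|.$$
So $y\mapsto y'$ is a real linear isometry of $H$ into $H^*$.

\smallskip
\emph{Surjectivity.} Given $f\in H^*$, put $y=f^\dagger(1)$. By \eqref{eq:para} and \eqref{eq:key},
$$\rp{f(x)}{p}=\rp{f(\overline px)}{1}=\rp{\overline px}{y}=\rp{y'(x)}{p}$$
for all $x$ and $p$. Hence $f=y'$.

\smallskip
\emph{Scalars.} Taking adjoints in \eqref{eq:three} gives $(y'\odot\overline p)^\dagger=R_yR_p+R_yL_p-L_pR_y$. By the module axiom \eqref{eq:module}, the value of this operator at $q\in\K$ is
$$(qp)y+(pq)y-p(qy)=q(py)=R_{py}(q).$$
Hence $y'\odot\overline p=R_{py}^\dagger=(py)'$, and \eqref{eq:main} is proved.

\smallskip
\emph{Structure of the dual.} Being isometric to $H$, the space $H^*$ is complete. The product $f\odot p$ is real bilinear, and $f\odot1=f$. For $f=y'$ we have $f\odot p=(\overline py)'\in H^*$, so that
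$$(f\odot p)\odot p=(\overline p(\overline py))'=(\overline p^{\,2}y)'=f\odot p^2,
\qquad
\|f\odot p\|=\|\overline py\|=\|f\|\,|p|.$$
Thus $H^*$ is a Banach right module, and $y\mapsto y'$ is an isometric isomorphism of left modules from $H$ onto $(H^*)^-$. It follows that
$$\ip{y'}{z'}:=\ip{y}{z},\qquad\text{that is,}\qquad \ip{f}{g}=g(f^\dagger(1)),$$
is a $\K$-inner product on $(H^*)^-$ that induces the operator norm and makes $y\mapsto y'$ an isomorphism of $\K$-Hilbert spaces. It is the only one inducing this norm, because the norm determines the real part of a $\K$-inner product by polarization, and the real part determines the rest by \eqref{eq:key}.
\end{proof}

\subsection{Consequences}\label{sec:cor}
The following statements, all due to Huo and Ren \cite{HR}, were not needed above. The first shows that one axiom of Goldstine and Horwitz is redundant, and the second is the generalized Moufang identity. The third concerns the \textbf{nucleus}
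$$\mathscr A(H):=\{y\in H\mid (pq)y=p(qy)\text{ for all }p,q\in\K\}$$
and the space $H^{*_\K}\subseteq H^*$ of continuous $\K$-linear functionals.

\begin{cor}
Let $H$ be a $\K$-Hilbert space.
\begin{enumerate}
\item $\ip{py}{y}=p\ip{y}{y}$ for all $y\in H$ and $p\in\K$.
\item $(f\odot p)(x)=\big(pf(p^{-1}x)\big)p$ for all $f\in H^*$, $x\in H$ and $p\neq0$.
\item The isometry $y\mapsto y'$ maps $\mathscr A(H)$ onto $H^{*_\K}$. If $\K=\Oc$ and $H\neq0$, then $H^{*_\K}\neq H^*$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Polarizing \eqref{eq:norm} in $p$ gives $R_y^\dagger R_y=\|y\|^2\,\mathrm{id}_\K$, and $R_y^\dagger R_y(p)=\ip{py}{y}$.

(2) We use the classical fact that Jordan homomorphisms preserve triple products \cite{JR}, whose proof is as follows. With $\{a,b\}=ab+ba$, axiom \eqref{eq:module} reads $\{L_a,L_b\}=L_{\{a,b\}}$. So in every left module
$$2L_aL_qL_a=\{L_a,\{L_a,L_q\}\}-\{L_a^2,L_q\}=L_c,
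\qquad c:=\{a,\{a,q\}\}-\{a^2,q\}.$$
Evaluating at $1$ in the module $\K$ shows that $c=2a(qa)$. For $f=y'$ and $a=\overline p$ we obtain
$$\big((f\odot p)L_p\big)^\dagger(q)=a(q(ay))=(a(qa))y=(R_pL_pf)^\dagger(q).$$
Hence $(f\odot p)(px)=(pf(x))p$. Now replace $x$ by $p^{-1}x$ and use \eqref{eq:inverse}.

(3) The functional $y'$ is $\K$-linear if and only if $y'L_{\overline p}=L_{\overline p}\,y'$ for all $p$. The adjoint of this equation is $L_pR_y=R_yL_p$, which says that $p(qy)=(pq)y$ for all $q$. This proves the first claim. If $\mathscr A(H)=H$, then $((pq)r)y=p(q(ry))=(p(qr))y$ for all $p,q,r\in\K$ and $y\in H$. When $H\ne0$, \eqref{eq:norm} then forces $\K$ to be associative.
\end{proof}

\begin{rem}
By \cite[Theorem 3.10]{HR}, the para-linear functions on any left module $M$ form a right module. Our computation for scalars gives this too, although $M$ has no inner product. If $f$ is para-linear, then \eqref{eq:three}, \eqref{eq:K}, \eqref{eq:para} and \eqref{eq:module} yield
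$$\rp{(f\odot p)(x)}{\overline q}=\re f\big((pq)x+(qp)x-q(px)\big)=\re f(p(qx)).$$
The case $q=1$ is $\re(f\odot p)(x)=\re f(px)$. The right-hand side is therefore $\re(f\odot p)(qx)$, so $f\odot p$ is para-linear by Lemma~\ref{lem:para}. The para-linear maps $(f\odot p)\odot p$ and $f\odot p^2$ both have real part $x\mapsto\re f(p^2x)$, and hence they agree by \eqref{eq:para}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Baez}
J.~C. Baez, \emph{The octonions}, Bull. Amer. Math. Soc. (N.S.) \textbf{39} (2002), 145--205.

\bibitem{BS}
H.~F. Bohnenblust and A.~Sobczyk, \emph{Extensions of functionals on complex linear spaces}, Bull. Amer. Math. Soc. \textbf{44} (1938), 91--93.

\bibitem{CS}
J.~H. Conway and D.~A. Smith, \emph{On quaternions and octonions: their geometry, arithmetic, and symmetry}, A K Peters, Natick, MA, 2003.

\bibitem{GH}
H.~H. Goldstine and L.~P. Horwitz, \emph{Hilbert space with non-associative scalars. I}, Math. Ann. \textbf{154} (1964), 1--27.

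\bibitem{HR}
Q.~Huo and G.~Ren, \emph{Para-linearity as the nonassociative counterpart of linearity}, arXiv:2107.08162. Statement numbers refer to the arXiv version.

\bibitem{HRstructure}
Q.~Huo and G.~Ren, \emph{Structure of octonionic Hilbert spaces with applications in the Parseval equality and Cayley-Dickson algebras}, arXiv:2112.13493.

\bibitem{HRcat}
Q.~Huo and G.~Ren, \emph{Non-associative categories of octonionic bimodules}, arXiv:2309.06637.

\bibitem{HRS}
Q.~Huo, G.~Ren and I.~Sabadini, \emph{Octonionic para-linear self-adjoint operators and spectral decomposition}, arXiv:2512.04707.

\bibitem{HRSX}
Q.~Huo, G.~Ren, I.~Sabadini and Z.~Xu, \emph{Octonionic Riesz-Dunford functional calculus}, arXiv:2605.07183.

\bibitem{JR}
N.~Jacobson and C.~E. Rickart, \emph{Jordan homomorphisms of rings}, Trans. Amer. Math. Soc. \textbf{69} (1950), 479--502.

\bibitem{Kaplan}
A.~Kaplan, \emph{Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms}, Trans. Amer. Math. Soc. \textbf{258} (1980), 147--153.

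\end{thebibliography}

\end{document}
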